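\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}{Conjecture}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}

\title[Distinction of the Steinberg representation]{Distinction of the Steinberg representation: the general case}
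\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $E/F$ be a separable quadratic extension of nonarchimedean local fields and let $G$ be a connected reductive $F$-group. We prove Prasad's conjecture on the $G(F)$-distinction of the Steinberg representation of $G(E)$, with no restriction on the form of $G$, the ramification or the characteristic. For semisimple $G$ we also compute the corresponding Ext groups of all generalized Steinberg representations. The proof rests on a theorem which also holds for arbitrary symmetric pairs in characteristic different from $2$: the Ext groups between the Steinberg representation of a semisimple group and a character of a symmetric subgroup vanish outside one explicit degree, where their dimension is given by a finite formula.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $F$ is a nonarchimedean local field of any characteristic. Take a separable quadratic extension $E$ of $F$ and a connected reductive $F$-group $G$, and write $G_F\subset G_E$ for its groups of points. Given a character $\eta$ of $G_F$, a smooth complex representation $\pi$ of $G_E$ is called {\em $\eta$-distinguished} when $\Hom_{G_F}(\pi,\eta)\neq 0$. We study this property for the Steinberg representation $St_E$.

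Prasad attached to $G$ and $E/F$ a character $\chi$ of $G_F$ with $\chi^2=1$, whose definition is recalled in section $2$. He made the following conjecture, in \cite{pr} for quasisplit groups and in \cite{pr2} in general. We take it in the form given in \cite[conjecture 1]{cou3}.

\begin{conj}[Prasad]\label{cj}
If $G$ is adjoint, then $\Hom_{G_F}(St_E,\eta)$ has dimension $1$ for $\eta=\chi$ and vanishes for every other character $\eta$.
\end{conj}

For split $G$, this was established by Broussous and Court\`es when $E/F$ is unramified (\cite{bc}, \cite{cou2}) and by Court\`es when $E/F$ is tamely ramified (\cite{cou3}). The case of $GL_n$ in characteristic $0$ is due to Anandavardhanan and Rajan (\cite{ar}), and that of its inner forms in characteristic different from $2$ to Matringe (\cite{mat}). Beuzart-Plessis then treated all groups in characteristic $0$, by means of a local trace formula (\cite[theorem 2]{bp}). Our first result settles the conjecture over every local field. Let $G^{sc}$ be the simply connected cover of the adjoint group $G^{ad}$.

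\begin{theo}\label{th1}
Let $F$, $E$ and $G$ be arbitrary, and let $\eta$ be a character of $G_F$ which is trivial on the image of $G^{sc}_F$. Then $\Hom_{G_F}(St_E,\eta)$ has dimension $1$ if $\eta=\chi$, and is zero otherwise. The condition on $\eta$ is automatic when $G$ is adjoint or quasisplit. In particular, conjecture \ref{cj} is true.
\end{theo}

For other groups the condition on $\eta$ cannot be dropped; see subsection $7.1$.

The next two theorems go beyond \cite{bp} in characteristic $0$ as well. Let $S$ be the set of relative simple roots of $G$ over $E$. The generalized Steinberg representations $v_J$ of $G_E$ are indexed by the subsets $J$ of $S$, with $v_\emptyset=1$ and $v_S=St_E$. Let $\alpha\mapsto\alpha^*$ be the composite of the Galois involution and the opposition involution of $S$. In section $6$ we attach a character $\chi_\alpha:G_F\rightarrow\{\pm1\}$ to each $\alpha$ such that $\alpha^*=\alpha$. Let $\chi_J$ be the product of these characters over the fixed points $\alpha\in J$. Ext groups are always taken among smooth representations.

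\begin{theo}\label{th2}
Assume $G$ is semisimple, and let $\eta$ be as in theorem \ref{th1}. For every $J\subset S$, we have:
\[\Ext^i_{G_F}(v_J,\eta)\simeq\begin{cases}\C&\text{if $i=|J\setminus J^*|$ and $\eta=\chi_J$,}\\0&\text{otherwise.}\end{cases}\]
Moreover $\chi_S=\chi$. In particular, $\Ext^i_{G_F}(St_E,\eta)=0$ for $i>0$.
\end{theo}

The analogue of this statement for the algebra $E=F\times F$ is the computation by Dat and Orlik of the extensions between generalized Steinberg representations (\cite{dat}, \cite{orl}).

Both theorems come from a more general one. By a {\em symmetric pair} we mean a connected reductive $F$-group $\G$ with an $F$-automorphism $\theta$ such that $\theta^2=1$, subject to one of the following conditions:
\begin{itemize}
\item the characteristic of $F$ is not $2$ (its residual characteristic is arbitrary);
\item $\G=\Res_{E/F}G$ and $\theta$ is the Galois involution (the {\em Galois case}).
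\end{itemize}
For a subgroup $R$ of $\G$, let $R^\theta$ be the group of $\theta$-fixed elements of $R$, and let $\fa_R$ be the real vector space spanned by the cocharacters of the maximal split central torus of $R^\circ$. For a parabolic $F$-subgroup $P$, let $d(P)$ be the semisimple $F$-rank of its Levi quotient. We say that $P$ is {\em $\theta$-split} if $\theta P$ is opposite to $P$.

\begin{theo}\label{th3}
Let $(\G,\theta)$ be a symmetric pair such that $\fa_\G^\theta=0$, for instance with $\G$ semisimple. Let $St$ be the Steinberg representation of $\G_F$, let $H$ be an open subgroup of finite index of $\G^\theta_F$, and let $\eta$ be any character of $H$. Set $e=d(Q)$, where $Q$ is minimal among the $\theta$-split parabolic subgroups. Then $\Ext^i_H(St,\eta)=0$ for $i\neq e$, and:
\[\dim\Ext^e_H(St,\eta)=\sum_P\sum_{j\geq 0}(-1)^{d(P)-e+j}\dim\Hom_{H\cap P_F}(\Lambda^j\fa_{P^\theta}\otimes\C,\eta).\]
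Here $P$ runs over the finite set of $H$-conjugacy classes of parabolic $F$-subgroups, $\G$ included, such that $P^\theta$ is reductive.
\end{theo}

This determines $\dim\Hom_H(St,\eta)$: it is given by the formula if some minimal parabolic subgroup is $\theta$-split, and it is zero otherwise. In odd residual characteristic, Wang and Zou (\cite{wz}) obtained an upper bound for that dimension, and its exact value under additional assumptions. Under the same restriction, Shtotland (\cite{sht}) gave a criterion for distinction when $\G$ and $\G^\theta$ are split. For the linear and symplectic subgroups of $GL_n$, the Ext groups of discrete series were computed by Yang (\cite{yang}). As an example, we extend to residual characteristic $2$ the computation of \cite{wz} for orthogonal subgroups of $GL_n$; the answer there is quite different.

We follow Prasad's principle (\cite{pr3}) of computing a multiplicity as an Euler characteristic together with a vanishing theorem. Like Matringe, we work with $H$-orbits on flag varieties. Their analysis is the usual geometric lemma (see \cite{bd}, \cite{off}, \cite{yang}), and it is reported in \cite{mat} that Prasad had observed that, in the Galois case, the intermediate orbits should play no role for any group. In the Galois case in characteristic $0$, our alternating sum is the one that Beuzart-Plessis derives from his trace formula and then evaluates.

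The new point is the vanishing. Besides its standard left resolution, $St$ has a right resolution, which is its Aubert complex (\cite{aub}). For unitary $\eta$, the first one bounds the degree of a nonzero Ext group from below. In the second one, only open orbits contribute, and their contributions are Ext groups of Steinberg representations of smaller symmetric pairs. An induction then gives the matching upper bound. Unlike the method of \cite{cou3}, this argument does not produce explicit test vectors.

Section $2$ fixes the notations, and section $3$ describes the two resolutions. Section $4$ computes the contribution of an orbit. Theorem \ref{th3} is proved in section $5$, and theorems \ref{th1} and \ref{th2} in section $6$. Section $7$ contains two examples.

\section{Notations}

Algebraic groups and their subgroups are defined over $F$ unless otherwise stated, and gothic letters denote Lie algebras (except for the spaces $\fa_R$). Representations and characters are smooth, and induction and Jacquet modules are unnormalized. If $m$ stabilizes a subspace $\fw$ of $\fg$, we set $\delta_\fw(m)=|\det(Ad(m)|\fw)|$. We fix a uniformizer $\varpi$ of $F$.

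Let $(\G,\theta)$ be a symmetric pair, $H$ an open subgroup of finite index of $\G^\theta_F$ and $\eta$ a character of $H$. The group $\G^\theta$ is smooth and reductive, possibly disconnected. We set $H_R=H\cap R_F$ for a subgroup $R$ of $\G$, and $\fw^\theta=\fw\cap\fg^\theta$ for a subspace $\fw$ of $\fg$. If $L$ is a $\theta$-stable Levi subgroup, then $(L,\theta)$ and $H_L$ satisfy the same hypotheses as $(\G,\theta)$ and $H$.

In the Galois case, we identify the parabolic and Levi subgroups of $\G$ with those of $G$ over $E$. The action of $\theta$ on $\fg$ is then $E$-semilinear, so that:
\begin{equation}\label{half}
\dim_F\fw^\theta=\tfrac12\dim_F\fw\quad\text{for every $\theta$-stable $E$-subspace $\fw$.}
\end{equation}

Let $S$ be the set of relative simple roots of $\G$. For $J\subset S$, let $P_J=L_JU_J$ be the standard parabolic subgroup such that the simple roots of $L_J$ are the elements of $S\setminus J$. Thus $P_\emptyset=\G$ and $P_S$ is minimal. The conjugates of $P_J$ are said to be of {\em type} $J$; they form a compact space $Y_J$. A real cocharacter $\lambda$ of a split torus defines a parabolic subgroup $P(\lambda)$, whose roots are those which are nonnegative on $\lambda$. We set:
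\[d=|S|,\qquad z=\dim\fa_\G^\theta,\qquad e=\min\{d(Q):\fu_Q^\theta=0\},\]
where $Q$ runs over parabolic subgroups and $U_Q$ is the unipotent radical of $Q$. Lemma \ref{minsplit} will show that this $e$ agrees with the one of theorem \ref{th3}. The same invariants for $(L,\theta)$ are written $d(L)$, $z(L)$ and $e(L)$.

We abbreviate $\Ext^i_H(\pi,\eta)$ to $\cE^i(\pi)$. We use the following standard facts, where $K$ is a closed subgroup of $H$ (see \cite[appendix]{cas}, \cite[chapter X]{bw} and \cite{pr3}).
\begin{itemize}
\item[{\bf (E1)}] $\cE^i(\ind_K^H\sigma)\simeq\Ext^i_K(\sigma\otimes\delta_K^{-1},\eta)$, where $\ind$ is compact induction and $\delta_K(k)$ is the module of the automorphism $x\mapsto kxk^{-1}$ of $K$.
\item[{\bf (E2)}] If a closed normal subgroup $V$ of $K$ is an increasing union of compact subgroups and $\eta|_V=1$, then $\Ext^i_K(\sigma,\eta)\simeq\Ext^i_{K/V}(\sigma_V,\eta)$.
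\item[{\bf (E3)}] If a central element $a$ of $K$ acts on $\sigma$ by a scalar different from $\eta(a)$, then $\Ext^i_K(\sigma,\eta)=0$ for all $i$.
\end{itemize}

We also need some Galois cohomology, valid in every characteristic (see \cite{bt3} and \cite[chapter 10]{kp}). Let $\Gamma$ be the absolute Galois group of $F$. A simply connected semisimple group has trivial $H^1$ and contains an anisotropic maximal torus. If the group is itself anisotropic, it is a product of restrictions of scalars of groups $SL_1(\cD)$, with $\cD$ a division algebra. For a torus $D$, Tate--Nakayama duality identifies $H^1(F,D)$ functorially with the torsion subgroup of $X_*(D)_\Gamma$, and shows that $H^2(F,D)=0$ if $D$ is anisotropic. Consequently, if $L$ is connected reductive and $L_{der}$ is simply connected, then:
\begin{equation}\label{ab}
H^1(F,L)\longrightarrow H^1(F,L/L_{der})\quad\text{is a bijection of finite sets.}
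\end{equation}
Indeed, injectivity follows by twisting, and every class in the target comes from the centralizer in $L$ of an anisotropic maximal torus of $L_{der}$.

Finally we define the Prasad character. Let $Z$ be the center of $G^{sc}$. The half-sum $\rho$ of the positive roots restricts to an $F$-morphism $Z\rightarrow\mu_2$ which depends on no choice. Then $\chi$ is the composite:
\[G_F\rightarrow G^{ad}_F\xrightarrow{\ \partial\ }H^1(F,Z)\xrightarrow{\ \rho\ }H^1(F,\mu_2)=F^*/F^{*2}\rightarrow F^*/N_{E/F}E^*=\{\pm1\},\]
where cohomology is flat cohomology. In \cite[section 8]{pr2} this is expressed by duality, $\rho|_Z$ being the image of $-1$ under the principal $SL_2$ of the dual group. For split $G$, the restriction of $\chi$ to a split maximal torus is $2\rho$ followed by the norm residue character, as in \cite[section 3]{cou3}.

\section{Steinberg representations and characters}

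Set $A_J=C^\infty(Y_J)=\Ind_{P_J}^\G1$. For $I\subset J$ we have $A_I\subset A_J$, and we define:
\[v_J=A_J\Big/\sum_{I\subsetneq J}A_I,\qquad St=v_S,\qquad B_J=\Ind_{P_J}^\G(St_{L_J}\otimes\delta_{\fu_J}).\]
The following facts are classical (\cite{cas}, \cite[X.4]{bw}, \cite[\S 3]{bs}).
\begin{itemize}
\item The $v_J$ are irreducible and pairwise nonisomorphic.
\item The representation $St$ is self-dual, and $St_U\simeq St_L\otimes\delta_\fu$ for every parabolic subgroup $P=LU$.
\item If $P_0$ is a minimal parabolic subgroup, the functions in $A_S$ supported on the parabolic subgroups opposite to $P_0$ form a subspace which maps isomorphically onto $St$.
\end{itemize}

For $O\subset J\subset S$, let $\cA(O,J)$ be the complex $\bigoplus_{O\subset I\subset J}A_I$, with $A_I$ in degree $|I|$, whose differential is the alternating sum of the inclusions.

\begin{lemme}\label{res}
The complex $\cA(O,J)$ is a left resolution of $\Ind_{P_O}^\G v^{L_O}_{J\setminus O}$. In particular, $\cA(\emptyset,J)$ is a left resolution of $v_J$. There is also an exact sequence:
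\begin{equation}\label{right}
0\rightarrow St\rightarrow\bigoplus_{|J|=1}B_J\rightarrow\bigoplus_{|J|=2}B_J\rightarrow\dots\rightarrow B_S\rightarrow\C\rightarrow 0.
\end{equation}
\end{lemme}

Choose subspaces $W_I\subset A_I$ mapping isomorphically onto $v_I$. Their sum is direct. Indeed, suppose that $\sum w_I=0$, and let $I$ be maximal with $w_I\neq0$. Then $w_I$ lies in $A_I\cap\sum_{I'\not\supset I}A_{I'}$. This representation has no constituent $v_I$, so its image in $v_I$ is zero, a contradiction. Thus $A_J=\bigoplus_{I\subset J}W_I$.

The $W_I$-component of $\cA(O,J)$ is the constant cubical complex on the subsets between $I\cup O$ and $J$. It is acyclic unless $I\cup O=J$, in which case it sits in the top degree. The top cohomology is as stated because induction is exact.

Next set $C_J=\Ind_{P_J}^\G St_{L_J}=A_S/\sum_{\alpha\notin J}A_{S\setminus\{\alpha\}}$. This is the sum of the $W_I$ such that $J\supset S\setminus I$. The same reasoning shows that:
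\[0\rightarrow\C\rightarrow C_S\rightarrow\dots\rightarrow\bigoplus_{|J|=1}C_J\rightarrow St\rightarrow 0\]
is exact, and (\ref{right}) is its contragredient. $\Box$

\begin{lemme}\label{cell}
Let $Q$ and $\overline Q$ be opposite parabolic subgroups, and $L=Q\cap\overline Q$. As a representation of $Q_F$, $St$ is isomorphic to the space of elements of $\Ind_{\overline Q}^\G St_L$ supported on the parabolic subgroups opposite to $Q$.
\end{lemme}

Let $U_0$ be the unipotent radical of a minimal parabolic subgroup of $L$. Consider the natural maps:
\[C_c^\infty(U_{Q,F})\otimes C_c^\infty(U_{0,F})\rightarrow C_c^\infty(U_{Q,F})\otimes St_L\rightarrow St.\]
By the third fact above, applied to $L$ and to $\G$, the first map and the composite are bijective. Hence so is the second map, which is $Q_F$-equivariant. $\Box$

We recall the cohomology of a character (compare \cite[X.2]{bw}), with a proof that allows disconnected groups.

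\begin{lemme}\label{char}
Let $R$ be a smooth reductive group, $K$ an open subgroup of finite index of $R_F$ and $\xi$ a character of $K$. Then $\Ext^j_K(1,\xi)\simeq\Hom_K(\Lambda^j\fa_R\otimes\C,\xi)$.
\end{lemme}

Let $K^1$ be the group of elements of $K\cap R^\circ_F$ on which all rational characters of $R^\circ$ have absolute value $1$. Let $K^+$ be generated by the $F$-points of the unipotent radicals of the parabolic subgroups of $R^\circ$. Each of these radicals is contracted by an element of $K$, so $K^+\subset K^1$ and $\xi|_{K^+}=1$.

The group $K^1$ acts on the reduced building of $R^\circ$ with compact open stabilizers. The chain complex of the building is thus a projective resolution of $1$. Since $K^+$ preserves types and is transitive on chambers, the $K^+$-coinvariants of that complex form the chain complex of one closed chamber. Moreover, $K^1$ is the product of $K^+$ and the compact stabilizer of that chamber. It follows that $\Ext^j_{K^1}(1,\xi)=0$ for $j>0$, hence $\Ext^j_K(1,\xi)=H^j(K/K^1,\xi^{K^1})$. The discrete group $K/K^1$ contains a lattice of $\fa_R$ as a normal subgroup of finite index, and the formula follows. $\Box$

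The proof also shows that a positive character of $K$ is trivial on $K^1$. It is therefore determined by its restriction to the intersection of $K$ with the split center of $R^\circ$.

\section{The orbit of a parabolic subgroup}

\begin{lemme}\label{hw}
Let $P$ be a parabolic subgroup of $\G$ with unipotent radical $U$. Then $H^1(\langle\theta\rangle,(U\cap\theta U)_F)$ is trivial, and $P$ contains a $\theta$-stable maximal split torus. Moreover, $H$ has finitely many orbits on each $Y_J$.
\end{lemme}

In characteristic different from $2$, the first assertion holds because square roots exist and are unique in $(U\cap\theta U)_F$. The other two are \cite[lemma 2.4 and corollary 6.16]{hw}.

Consider the Galois case. The $E$-groups $R=P\cap\theta P$, its unipotent radical $V$, and $U\cap\theta U$ descend to $F$. A smooth connected unipotent group which splits over a separable extension is split (\cite[theorem B.3.4]{cgp}), so its $H^1$ is trivial. This applies to $U\cap\theta U$, to $V$ and to the twists of $V$, and proves the first assertion.

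For the other two, we may take $P$ minimal. The maximal $E$-split tori of $R$ then form a principal homogeneous space under $V_E$, with a compatible action of $\theta$. Hence one of them is $\theta$-stable. For finiteness we may also replace $G$ by $G^{sc}$. By the Bruhat decomposition, the pairs $(P',\theta P')$ lie in finitely many $G_E$-orbits. Those which lie in the orbit of $(P,\theta P)$ correspond to the $\theta$-fixed points of $G_E/R_E$. Their $G_F$-orbits inject into $H^1(F,R)$, hence into $H^1(F,R/V)$, which is finite by (\ref{ab}). $\Box$

The following notations are attached to $P$ in the rest of the paper. Choose a $\theta$-stable maximal split torus $T\subset P$. Let $L$ be the Levi component of $P$ containing $T$, and let $L\overline U$ be the opposite parabolic subgroup. Set:
\[M=L\cap\theta L,\qquad N=L\cap\theta U,\qquad V=N\cdot\theta N\cdot(U\cap\theta U).\]
By \cite[\S 4]{bot}, $MN$ is a parabolic subgroup of $L$ and $P\cap\theta P=M\ltimes V$. Both $M$ and $V$ are $\theta$-stable, so $P^\theta=M^\theta\ltimes V^\theta$. Hence $P^\theta$ is reductive if and only if $\fv^\theta=0$, and $P$ is $\theta$-split if and only if $\fv=0$.

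\begin{lemme}\label{stab}
\begin{enumerate}
\item There is a cocharacter $\mu$ of $T^\theta$, central in $M$, which is positive on all roots of $\fv$.
\item We have $H_P=H_M\ltimes V^\theta_F$, and $\eta$ is trivial on $V^\theta_F$.
\item The projection $P\rightarrow L$ maps $V^\theta_F$ onto $N_F$. It maps $\fv^\theta$ onto $\fn$, with kernel $\fu^\theta$.
\item We have $\delta_\fn\delta_\fu=\delta_\fv$ on $H_M$.
\end{enumerate}
\end{lemme}

Write $P=P(\lambda)$ with $\lambda\in X_*(T)$. The roots of $\fv$ are those which are nonnegative on both $\lambda$ and $\theta\lambda$ and positive on one of them. So $\mu=\lambda+\theta\lambda$ satisfies (1). Some positive power $a$ of $\mu(\varpi)$ lies in $H$, and it contracts $V_F$. As $H$ and the kernel of $\eta$ are open in $\G_F^\theta$, we get (2).

Let $n\in N_F$ and $x=n\theta(n)$. The cocycle $x^{-1}\theta(x)$ is a commutator of $n$ and $\theta(n)$, so it lies in $(U\cap\theta U)_F$. By lemma \ref{hw}, it equals $y\theta(y)^{-1}$ for some $y$ in that group. Then $xy\in V^\theta_F$ projects to $n$. On Lie algebras, $X+\theta X$ lifts $X\in\fn$. Since $\fu^\theta\subset\fu\cap\theta\fu\subset\fv$, the kernel is $\fu^\theta$. This proves (3).

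Finally $\fn\oplus\fu=\fv\oplus\fw$, with $\fw=\fu\cap\theta\overline\fu$. The roots of $\theta\fw$ are the opposites of those of $\fw$, so $\delta_{\theta\fw}=\delta_\fw^{-1}$ on $M_F$. On $\theta$-fixed elements we also have $\delta_{\theta\fw}=\delta_\fw$. Hence $\delta_\fw=1$ on $H_M$. $\Box$

A representation induced from $L_J$ is the space of sections of an equivariant sheaf on $Y_J$, whose fiber at $P$ is a representation $\sigma$ of $L_F$. By lemma \ref{hw} and \cite[\S\S 1--2]{bz}, its restriction to $H$ has a finite filtration whose quotients are the spaces $\ind_{H_P}^H\sigma$ of compactly supported sections over the orbits. We call $\cE^*(\ind_{H_P}^H\sigma)$ the {\em contribution} of the orbit of $P$. If all contributions vanish in degree $i$, then so does $\cE^i$ of the induced representation. By {\bf (E1)}, {\bf (E2)} and lemma \ref{stab}:
\begin{equation}\label{contr}
\cE^i(\ind_{H_P}^H\sigma)\simeq\Ext^i_{H_M}(\sigma_N\otimes\delta_{\fv^\theta}^{-1},\eta).
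\end{equation}

\begin{prop}\label{orbit}
Assume $\eta$ is unitary, and let $P\in Y_J$.
\begin{enumerate}
\item The contribution of the orbit of $P$ to $A_J$ is zero unless $\fv^\theta=0$.
\item Its contribution to $B_J$ is zero unless $\fv^\theta=\fv$. In that case $L$ is $\theta$-stable, and the contribution is $\Ext^*_{H_L}(St_L,\eta)$.
\end{enumerate}
\end{prop}

For $A_J$, the first argument on the right of (\ref{contr}) is $\delta_{\fv^\theta}^{-1}$. For $B_J$, it is:
\[St_M\otimes\delta_\fn\delta_\fu\delta_{\fv^\theta}^{-1}=St_M\otimes\delta_\fv\delta_{\fv^\theta}^{-1}.\]
The central element $a$ of the previous proof acts on these by scalars. The first scalar is greater than $1$ if $\fv^\theta\neq0$, and the second is smaller than $1$ if $\fv^\theta\neq\fv$. So {\bf (E3)} gives both vanishing statements. If $\fv^\theta=\fv$, then $\fn=\theta\fn\subset\fl\cap\fu=0$, hence $M=L$. $\Box$

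\section{The vanishing theorem}

\subsection{The integer $e$}

\begin{lemme}\label{ineq}
Let $P\in Y_J$ be such that $\fv^\theta=\fv$. Then its $H$-orbit is open. We have $e(L)=e$ if $P$ is $\theta$-split, and $e(L)<e$ otherwise. If $J\neq\emptyset$, then in both cases:
\[e(L)+z(L)\leq e+z+|J|-1.\]
\end{lemme}

As $L$ is $\theta$-stable, we have $\fv=\fu\cap\theta\fu$ and $\overline\fu=(\overline\fu\cap\theta\fu)\oplus(\overline\fu\cap\theta\overline\fu)$. An element $X$ of the first summand is congruent to $X+\theta X$ modulo $\fp$. We claim that $\theta$ is trivial on the second summand, which is opposite to $\fv$. In the Galois case that summand is zero, by (\ref{half}). Otherwise, extend scalars to an algebraic closure and choose a $\theta$-stable maximal torus of $L$. If $\beta$ is a root of $\fv$, then $\theta$ fixes $\beta$, the root vector $X_\beta$, and the nonzero coroot vector $[X_\beta,X_{-\beta}]$. So it fixes $X_{-\beta}$, and the claim holds. We conclude that $\fg^\theta+\fp=\fg$, hence that the orbit of $P$ is open.

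Let $I$ be the type of a parabolic subgroup $Q$ with $\fu_Q^\theta=0$ and $d(Q)=e$. The condition $\fu_Q\cap\fg^\theta=0$ defines a nonempty Zariski open subset of the flag variety of type $I$. The inverse image in $Y_S$ of the orbit of $P$ is a nonempty open set of rational points of a smooth irreducible variety, so it is Zariski dense. We may therefore choose $Q$ so that, after conjugation by $H$, it shares a minimal parabolic subgroup with $P$. Then $Q\cap L$ is parabolic in $L$, with nilradical $\fu_Q\cap\fl$, and we obtain:
\[e(L)\leq|S\setminus(I\cup J)|\leq|S\setminus I|=e.\]
If $e(L)=e$, then $J\subset I$, so $Q\subset P$. This gives $\fv=\fv^\theta\subset\fu_Q^\theta=0$, and $P$ is $\theta$-split.

Conversely, assume $P$ is $\theta$-split, and let $Q'$ be a parabolic subgroup of $L$ with $\fu_{Q'}^\theta=0$. Since $\fp^\theta\subset\fl$, the nilradical of $Q'U$ has no nonzero $\theta$-fixed vector. Hence $e\leq e(L)$.

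Finally, $z(L)=z+\dim(\fa_L/\fa_\G)^\theta\leq z+|J|$. If $P$ is $\theta$-split and proper, then $\theta$ changes the sign of the sum of the roots of $U$, so this inequality is strict. $\Box$

\begin{lemme}\label{minsplit}
If $P$ is minimal among the $\theta$-split parabolic subgroups, then $e=d(P)$. In the Galois case, $e=0$.
\end{lemme}

The group $L=P\cap\theta P$ has no proper $\theta$-split parabolic subgroup $Q'$, since $Q'U$ would be $\theta$-split in $\G$. Let $Q$ be any parabolic subgroup of $L$. By lemma \ref{hw}, it is defined by a cocharacter $\lambda$ of a $\theta$-stable split torus. The cocharacter $\lambda-\theta\lambda$ defines a $\theta$-split parabolic subgroup of $L$, so it is central in $L$. Thus every such $Q$ is $\theta$-stable.

The group $U_{Q,F}$ acts simply transitively on the parabolic subgroups of $L$ opposite to $Q$, which are all $\theta$-stable. So $\theta$ fixes it pointwise, and $\fu_Q^\theta=\fu_Q$. Hence $e(L)=d(L)$, and $e=d(L)$ by lemma \ref{ineq}. In the Galois case, (\ref{half}) forces $\fu_Q=0$ for every $Q$, so $d(L)=0$. $\Box$

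\subsection{Unitary characters}

\begin{prop}\label{unit}
For every symmetric pair and every unitary $\eta$, we have $\cE^i(St)=0$ unless $e\leq i\leq e+z$.
\end{prop}

Assume $\cE^i(St)\neq0$. Dimension shifting along $\cA(\emptyset,S)$ gives a subset $J$ such that $\cE^{i-(d-|J|)}(A_J)\neq0$. By proposition \ref{orbit}(1), some $P\in Y_J$ satisfies $\fu^\theta\subset\fv^\theta=0$. Therefore $i\geq d-|J|=d(P)\geq e$.

We prove the upper bound by induction on $d$. Dimension shifting along (\ref{right}) shows that either $\cE^{i+d}(\C)\neq0$, or $\cE^{i+|J|-1}(B_J)\neq0$ for some nonempty $J$. Only the first case can occur if $d=0$.

In the first case, lemma \ref{char} gives $i+d\leq\dim\fa_{\G^\theta}$. The space $\fa_{\G^\theta}$ lies in the cocharacter space of a maximal split torus, in which $\fa_\G$ has codimension $d$, and its intersection with $\fa_\G$ is $\fa_\G^\theta$. So its dimension is at most $d+z$, and $i\leq z$.

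In the second case, proposition \ref{orbit}(2) gives $P\in Y_J$ such that $\fv^\theta=\fv$ and $\Ext^{i+|J|-1}_{H_L}(St_L,\eta)\neq0$. By the induction hypothesis and lemma \ref{ineq}:
\[i+|J|-1\leq e(L)+z(L)\leq e+z+|J|-1.\qquad\Box\]

\subsection{The other characters}

This subsection is not needed for theorems \ref{th1} and \ref{th2}.

\begin{prop}\label{nonunit}
If $z=0$, then $\cE^i(St)=0$ for every character $\eta$ and every $i\neq e$.
\end{prop}

We argue by induction on $d$. By proposition \ref{unit}, we may assume $|\eta|\neq1$. Then $\fa_{\G^\theta}\neq0$, by the remark following lemma \ref{char}. As $z=0$, this excludes the Galois case, so the characteristic of $F$ is not $2$.

For real cocharacters $x,y$ of a split torus, set $(x,y)=\sum\langle\beta,x\rangle\langle\beta,y\rangle$, where $\beta$ runs over the weights of the torus in $\fg$, with multiplicities. This form is invariant under automorphisms of $\G$, and $(x,x)>0$ unless $x$ is central. In particular it is definite on $\fa_{\G^\theta}$. The group $P(x)$ preserves the filtration of $\fg$ defined by $x$, and we define a positive character of $P(x)_F$ by:
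\[\nu_x(p)=\prod_{t\in\R}|\det(p\,|\,gr_t\,\fg)|^t.\]
It is unchanged if $x$ is conjugated by $P(x)_F$. For integral $y$, we have $\nu_x(y(\varpi))=|\varpi|^{(x,y)}$.

There is thus a unique $\lambda\in\fa_{\G^\theta}$ such that $\nu_\lambda=|\eta|$ on the intersection of $H$ with the split center of $(\G^\theta)^\circ$. It is noncentral, and by uniqueness it is fixed by $H$. So $Q=P(\lambda)$ is a proper parabolic subgroup, the centralizer of $\lambda$ contains $H$ and $(\G^\theta)^\circ$, and $|\eta|=\nu_\lambda$ on all of $H$.

By lemma \ref{cell}, it is enough to study the orbits of the parabolic subgroups $P$ opposite to $Q$, with fiber $St_L$. For such a $P$ we have $\fu^\theta=0$, because $\fg^\theta\subset Lie(Q)$. By lemma \ref{stab}(3) we get $\delta_{\fv^\theta}=\delta_\fn$, so the contribution (\ref{contr}) is $\Ext^*_{H_M}(St_M,\eta)$.

Suppose first that $P$ is not $\theta$-split. We have $P=P(\lambda')$ for a $Q_F$-conjugate $\lambda'$ of $-\lambda$, and $|\eta|=\nu_{\lambda'}^{-1}$ on $H_P\subset P\cap Q$. After conjugating $\lambda'$ by $P_F$, we may assume $\lambda'\in X_*(T)\otimes\R$. The vector $\mu'=\lambda'+\theta\lambda'$ lies in $\fa_M^\theta$, and it is noncentral since $P$ is not $\theta$-split. Hence $(\lambda',\mu')=\frac12(\mu',\mu')\neq0$. It follows that $|\eta|$ is nontrivial on the intersection of $H$ with the center of $M$. This group acts trivially on $St_M$, so the contribution vanishes by {\bf (E3)}.

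Suppose now that $P$ is $\theta$-split. Then $M=L$, $d(L)<d$ and $e(L)=e$. By the induction hypothesis, it only remains to check that $z(L)=0$. The involution $\theta$ preserves $\fu_Q$ and fixes no nonzero vector in it. So it acts there by $-1$, and $\fu_Q$ is abelian. Over an algebraic closure, let $\G_1$ be a simple factor of $\G$ which is not contained in $Q$. It is $\theta$-stable, since $\theta$ preserves its root spaces in $\fu_Q$.

We claim that $Q\cap\G_1$ is a maximal parabolic subgroup of $\G_1$. Otherwise, two simple roots $\alpha\neq\alpha'$ of $\G_1$ occur in $\fu_Q$. Let $\beta$ be the sum of the simple roots on the path from $\alpha$ to $\alpha'$, with $\alpha'$ excluded. Then $\beta+\alpha'$ is a root and $\beta-\alpha'$ is not, so $[\fg_\beta,\fg_{\alpha'}]\neq0$, a contradiction. The connected center of $L\cap\G_1$ therefore has dimension $1$, and $\theta$ inverts it because $\theta P$ is opposite to $P$. Hence $z(L)=z=0$. $\Box$

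\subsection{The multiplicity formula}

By (\ref{contr}) and lemma \ref{char}, for arbitrary $\eta$, the contribution of the orbit of $P\in Y_I$ to $A_I$ is, in degree $j$:
\[\Hom_{H_M}(\Lambda^j\fa_{M^\theta}\otimes\C,\eta\delta_{\fv^\theta}).\]
The group $H_M$ acts on $\fa_{M^\theta}$ through a finite quotient. If $\fv^\theta\neq0$, it fixes the nonzero vector $\mu$ of lemma \ref{stab}. The virtual representation $\sum(-1)^j\Lambda^j\fa_{M^\theta}$ is then zero, and so is the Euler characteristic of the contribution. If $\fv^\theta=0$, then $M^\theta=P^\theta$ and that Euler characteristic is:
\[ep(P,\eta)=\sum_j(-1)^j\dim\Hom_{H_P}(\Lambda^j\fa_{P^\theta}\otimes\C,\eta).\]
By lemma \ref{res}, $\cE^*(v_J)$ is therefore finite-dimensional, and:
\begin{equation}\label{ep}
\sum_i(-1)^i\dim\cE^i(v_J)=\sum_{I\subset J}(-1)^{|J\setminus I|}\sum_{P\in H\backslash Y_I,\ \fv^\theta=0}ep(P,\eta).
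\end{equation}
Theorem \ref{th3} follows from this formula for $J=S$, proposition \ref{nonunit} and lemma \ref{minsplit}. $\Box$

\section{The Galois case}

In this section $\G=\Res_{E/F}G$ and $H=G_F$. By lemma \ref{minsplit}, every $\theta$-split parabolic subgroup contains a minimal parabolic subgroup $P_0$ which is $\theta$-split. Take such a $P_0$ as the standard one, with Levi component $L_0=P_0\cap\theta P_0$. Then $-\theta$ permutes $S$, and this is the involution $\alpha\mapsto\alpha^*$. The group $\theta P_J$ is opposite to $P_{J^*}$.

Call $J$ {\em stable} if $J^*=J$, and let $\Omega_J$ be the set of $\theta$-split elements of $Y_J$. The above description has three consequences:
\begin{itemize}
\item $\Omega_J$ is nonempty if and only if $J$ is stable;
\item a parabolic subgroup of stable type which contains a $\theta$-split one is $\theta$-split;
\item if $P\in\Omega_J$, the involution of $S\setminus J$ attached to $(L,\theta)$ is the restriction of $*$, and $z(L)-z$ is the number of orbits of $*$ in $J$ with two elements.
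\end{itemize}
By (\ref{half}), the condition $\fv^\theta=0$ now means that $P$ is $\theta$-split.

\subsection{Vanishing for the representations $v_J$}

\begin{prop}\label{vj}
Assume $\eta$ is unitary. For every $J\subset S$, we have $\cE^i(v_J)\simeq\cE^{i-|J\setminus J^*|}(v_{J\cap J^*})$. If $J$ is stable, then $\cE^i(v_J)=0$ for $i>z$.
\end{prop}

By proposition \ref{orbit}(1), $\cE^*(A_I)=0$ when $I$ is not stable. Every stable subset of $J$ is contained in $J\cap J^*$. So the projection $\cA(\emptyset,J)\rightarrow\cA(\emptyset,J\cap J^*)$ induces an isomorphism on hyper-Ext groups. These two complexes have their cohomology in degrees $|J|$ and $|J\cap J^*|$, which gives the first assertion.

We prove the second one by induction on $d$ and, for fixed $d$, by descending induction on $J$. The case $J=S$ is proposition \ref{unit}. Otherwise, choose an orbit $O$ of $*$ in $S\setminus J$, and set $J'=J\cup O$ and $\Pi=\Ind_{P_O}^\G v_J^{L_O}$. The quotient $\cA(\emptyset,J')/\cA(O,J')$ maps onto $\cA(\emptyset,J)$, and only nonstable subsets occur in the kernel. By lemma \ref{res}, we get exact sequences:
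\[\cE^{i+|O|-1}(\Pi)\longrightarrow\cE^i(v_J)\longrightarrow\cE^{i+|O|}(v_{J'}).\]
Let $i>z$. The term on the right vanishes by descending induction. For the term on the left, consider an $H$-orbit $X$ in $Y_O$.

If $X\subset\Omega_O$, its contribution to $\Pi$ is $\Ext^*_{H_L}(v_J^L,\eta)$. By induction on $d$, this vanishes in degree $i+|O|-1>z+|O|-1=z(L)$.

Otherwise, let $X_I$ be the inverse image of $X$ in $Y_I$, for $O\subset I\subset J'$. By lemma \ref{res} for $L$, the subquotient of $\Pi$ attached to $X$ has a resolution by the spaces $C_c^\infty(X_I)$. As $O$ is stable, no element of $X_I$ is $\theta$-split. So the contribution of $X$ is zero by proposition \ref{orbit}(1). $\Box$

\subsection{The characters $\chi_\alpha$}

In this subsection, parabolic and Levi subgroups are taken in $G^{sc}$. Let $\varepsilon:\Gamma\rightarrow\{\pm1\}$ be the character attached to $E$, let $\Gamma_E$ be its kernel, and let $S^f$ be the set of fixed points of $*$ in $S$.

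The group $L_0$ descends to $F$; let $T_0$ be a maximal $F$-torus in it. Choose a basis $\Delta$ of the absolute root system of $T_0$ for which the roots of the unipotent radical of $P_0$ are positive. Let $\Delta_0\subset\Delta$ be the set of simple roots of $L_0$. For $\gamma\in\Gamma$, the automorphism $\varepsilon(\gamma)\gamma$ of $X^*(T_0)$ preserves the roots of $P_0$. So there is a unique element $w_\gamma$ of the Weyl group of $L_0$ such that:
\[\gamma^\circ=\varepsilon(\gamma)w_\gamma\gamma\]
preserves $\Delta$. This defines an action of $\Gamma$ on $\Delta$, whose restriction to $\Gamma_E$ is the usual action on the Dynkin diagram. By \cite[\S 6]{bot}, the fibers $O_\alpha$ of the restriction map $\Delta\setminus\Delta_0\rightarrow S$ are the orbits of $\Gamma_E$. For $\gamma\notin\Gamma_E$, we have $\gamma^\circ O_\alpha=O_{\alpha^*}$.

\begin{lemme}\label{inert}
The $\Gamma$-orbits in $\Delta$ on which $\Gamma_E$ is transitive are exactly the $O_\alpha$, $\alpha\in S^f$.
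\end{lemme}

Only the orbits in $\Delta_0$ need an argument. Suppose $\gamma^\circ\beta=\beta$, with $\beta\in\Delta_0$ and $\gamma\notin\Gamma_E$. The derived group of $L_0$ is simply connected and anisotropic over $E$, hence over $F$. Let $F'$ be the field of definition of its absolutely simple factor containing $\beta$. That factor is $SL_1(\cD)$ for a central division algebra $\cD$ over $F'$. As $\gamma$ fixes $F'$, the extension $EF'/F'$ is quadratic. The algebra $\cD$ remains a division algebra over $EF'$, so its degree is odd. The factor is thus an inner form of type $A_{2n}$, and $\gamma^\circ$ acts on its diagram by the opposition involution. That involution has no fixed point, a contradiction. $\Box$

Let $D$ be the $F$-torus whose character group is $X^*(T_0)$, with $\gamma$ acting by $w_\gamma\gamma=\varepsilon(\gamma)\gamma^\circ$. The basis of fundamental weights gives a decomposition $D=\prod_OD_O$ over the $\Gamma$-orbits in $\Delta$, with $X_*(D_O)=\Z[O]\otimes\varepsilon$. The coinvariants of this module are $\Z/2\Z$ if $\Gamma_E$ is transitive on $O$, and $\Z$ otherwise. By lemma \ref{inert}, we obtain:
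\[H^1(F,D)=\prod_{\alpha\in S^f}H^1(F,D_{O_\alpha})=\{\pm1\}^{S^f}.\]
The Weyl group acts trivially on $X^*(Z)$, so the restriction map $X^*(T_0)\rightarrow X^*(Z)$ defines an $F$-morphism $Z\rightarrow D$. We define the $\chi_\alpha$, $\alpha\in S^f$, to be the components of:
\[G_F\longrightarrow G^{ad}_F\xrightarrow{\ \partial\ }H^1(F,Z)\longrightarrow H^1(F,D),\]
and we set $\chi_J=\prod_{\alpha\in J\cap S^f}\chi_\alpha$.

\begin{prop}\label{prasad}
We have $\chi_S=\chi$.
\end{prop}

The weight $\rho$ is the sum of the fundamental weights, so $\Gamma$ acts on $\rho\in X^*(D)$ through $\varepsilon$. It thus defines a morphism from $D$ to the norm one torus $T^1$ of $E/F$. Each map $X_*(D_O)\rightarrow X_*(T^1)$ is surjective. Hence the induced map from $\{\pm1\}^{S^f}$ to $H^1(F,T^1)=F^*/N_{E/F}E^*$ is the product of the coordinates.

On $Z$, this morphism is $\rho:Z\rightarrow\mu_2\subset T^1$. The norm restricts to the square on $\mathbb{G}_m\subset\Res_{E/F}\mathbb{G}_m$, so $H^1(F,\mu_2)\rightarrow H^1(F,T^1)$ is the projection $F^*/F^{*2}\rightarrow F^*/N_{E/F}E^*$. We recover the definition of $\chi$. $\Box$

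\begin{prop}\label{signs}
For $I\subset S^f$, there is a bijection $G^{sc}_F\backslash\Omega_I\simeq\{\pm1\}^I$ under which $g\in G_F$ acts as multiplication by $(\chi_\alpha(g))_{\alpha\in I}$.
\end{prop}

The group $L=P_I\cap\theta P_I$ descends to $F$. The pairs of opposite parabolic $E$-subgroups whose first member has type $I$ form the set $G^{sc}_E/L_E$. On this set $\theta$ acts by $(P,P')\mapsto(\theta P',\theta P)$. So $\Omega_I=(G^{sc}/L)_F$, and since $H^1(F,G^{sc})$ is trivial, $G^{sc}_F\backslash\Omega_I=H^1(F,L)$.

The character group of $L$ has as a basis the fundamental weights attached to $\bigcup_{\alpha\in I}O_\alpha$, and these are fixed by the $w_\gamma$. Hence $L/L_{der}=\prod_{\alpha\in I}D_{O_\alpha}$, compatibly with the maps from $Z$. By (\ref{ab}), we get $H^1(F,L)=\{\pm1\}^I$.

The class of $x\in\Omega_I$ is that of the $L$-torsor $\mathcal{T}_x$, the fiber of $G^{sc}\rightarrow G^{sc}/L$ over $x$. For $g\in G^{ad}_F$, the class $\partial g$ is that of the $Z$-torsor $\mathcal{Z}_g$, the fiber of $G^{sc}\rightarrow G^{ad}$ over $g$. Multiplication in $G^{sc}$ gives an isomorphism $\mathcal{Z}_g\times^Z\mathcal{T}_x\simeq\mathcal{T}_{gx}$. Pushing it forward to $L/L_{der}$ gives the stated action. $\Box$

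In particular, $\chi_\alpha$ is the sign of the action of $G_F$ on the two $G^{sc}_F$-orbits in $\Omega_{\{\alpha\}}$. So it depends on no choice, and it is smooth because these orbits are open.

\subsection{Proof of theorems \ref{th1} and \ref{th2}}

Let $G$ and $\eta$ be as in theorem \ref{th2}. Then $z=0$ and $\eta$ is unitary. By proposition \ref{vj}, $\cE^i(v_J)$ vanishes for $i\neq|J\setminus J^*|$. It remains to evaluate (\ref{ep}).

For $P\in\Omega_I$, the group $P^\theta$ is connected, so it acts trivially on $\fa_{P^\theta}$. That space has dimension $z(L)$, which is zero exactly when $I\subset S^f$. Hence $ep(P,\eta)$ is $1$ if $I\subset S^f$ and $\eta|_{H_P}=1$, and it is $0$ otherwise.

For $I\subset S^f$, the inner sum in (\ref{ep}) is therefore the dimension of the space of functions $f$ on $\Omega_I$ such that $f(gx)=\eta(g)f(x)$ for all $g\in G_F$. Such functions are $G^{sc}_F$-invariant. By proposition \ref{signs}, the space of all $G^{sc}_F$-invariant functions on $\Omega_I$ is the sum of the characters $\chi_{I'}$, $I'\subset I$. So the right-hand side of (\ref{ep}) is:
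\[\sum_{\substack{I'\subset I\subset J\cap S^f\\ \chi_{I'}=\eta}}(-1)^{|J\setminus I|}.\]
For fixed $I'$, the sum over $I$ vanishes unless $I'=J\cap S^f$. The total is thus $\pm1$ if $\eta=\chi_J$, and $0$ otherwise. With proposition \ref{prasad}, this proves theorem \ref{th2}. $\Box$

Now let $G$ be reductive. The Steinberg representations of $G_E$ and $G^{sc}_E$ are the pullbacks of that of $G^{ad}_E$. By theorem \ref{th2} for $G^{sc}$, the $G^{sc}_F$-invariant linear forms on $St_E$ form a line. By the same theorem for $G^{ad}$, these forms are $\chi$-equivariant under $G^{ad}_F$, hence under $G_F$. If $\eta$ is trivial on the image of $G_F^{sc}$, every element of $\Hom_{G_F}(St_E,\eta)$ lies on that line. This gives the first assertion of theorem \ref{th1}.

For the second one, consider the $F$-simple factors of $G^{sc}$. The group of points of an isotropic factor is generated by unipotent radicals of parabolic subgroups (\cite{prr}), so every character of $G_F$ is trivial on its image. If $G$ is quasisplit, there is no other factor. The group of points of an anisotropic factor is $SL_1(\cD)$, which is the commutator subgroup of $\cD^*$ (\cite{nm}). If $G$ is adjoint, the map from $SL_1(\cD)$ to $G_F$ extends to $\cD^*$, so every character of $G_F$ is again trivial on its image. $\Box$

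\section{Two examples}

\subsection{An anisotropic group}

Let $\cD$ be the quaternion division algebra over $F$, let $G=SL_1(\cD)$, and let $E/F$ be ramified. If $q$ is the cardinality of the residue field of $F$, reduction maps $G_F$ onto the cyclic group of order $q+1$ of norm one elements in the residue field of $\cD$. Let $\eta$ be a nontrivial character of that cyclic group with $\eta(-1)=1$.

By proposition \ref{signs}, $G_F$ has two orbits on $\Omega_S$. Their stabilizers are the norm one groups of copies of $E$ in $\cD$, which reduce into $\{\pm1\}$. Theorem \ref{th3} then gives $\dim\Hom_{G_F}(St_E,\eta)=2$. So the hypothesis on $\eta$ in theorem \ref{th1} is needed.

\subsection{Orthogonal subgroups of $GL_n$}

Assume the characteristic of $F$ is not $2$. For a nondegenerate quadratic form $\varphi$ of dimension $n$, set $m(\varphi)=\dim\Hom_{O(\varphi)}(St_{GL_n(F)},1)$, with $m(\varphi)=1$ if $n=0$. We use formal series in the isometry classes $[\varphi]$, multiplied by orthogonal sum.

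\begin{prop}
We have:
\[\sum_\varphi m(\varphi)[\varphi]=\Big(\sum_\varphi(-1)^{\dim\varphi}[\varphi]\Big)^{-1}.\]
In particular, if $c$ is the order of $F^*/F^{*2}$:
\[\sum_\varphi m(\varphi)t^{\dim\varphi}=\frac{1+t}{(1-t)(1-(c-2)t+t^2)}.\]
\end{prop}

Let $n\geq1$, and let $\theta(g)$ be the inverse of the adjoint of $g$ for $\varphi$. The $\theta$-split parabolic subgroups are the stabilizers of the flags of nondegenerate subspaces. Hence $e=z=0$, for $GL_n$ and for the Levi subgroups attached to such flags. By Witt's theorem, the $O(\varphi)$-orbits of these flags correspond to the sequences $([\varphi_1],\dots,[\varphi_r])$ of classes of positive dimension with product $[\varphi]$.

Since $e=0$, lemma \ref{ineq} and proposition \ref{orbit}(2) show that no other orbit contributes to the $B_J$. By proposition \ref{unit}, each of these orbits contributes only in degree $0$, with dimension $\prod m(\varphi_i)$. By lemma \ref{char}, the trivial representation of $O(\varphi)$ has Euler characteristic $1$. Taking Euler characteristics in (\ref{right}), we get:
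\[\sum_{r\geq1}\ \sum_{[\varphi_1]\cdots[\varphi_r]=[\varphi]}(-1)^rm(\varphi_1)\cdots m(\varphi_r)=(-1)^n.\]
This is the first formula. The number of classes is $c$ in dimension $1$, $2c-1$ in dimension $2$, and $2c$ in each higher dimension. Hence $(1+t)\sum_\varphi(-t)^{\dim\varphi}=1-(c-1)t+(c-1)t^2-t^3$, which gives the second formula. $\Box$

In odd residual characteristic we have $c=4$, and the coefficient of $t^n$ is $(n+1)^2$, as found in \cite{wz}. In residual characteristic $2$ the coefficients grow exponentially. For $F=\mathbb{Q}_2$, they are $1,8,49,288,1681,\dots$

\end{document}
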